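\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\1{{\bf 1}}
\def\i{\mathrm i}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\vep{\varepsilon}
\def\g{\mathfrak g}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nrm}[1]{\|#1\|_{L^2(\P)}}
\newcommand{\noi}{\noindent}

\begin{document}

\title{Optimal disaggregation of random-coefficient AR(1) processes\\ with heavy-tailed innovations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
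A panel consists of $N$ independent stationary AR(1) series of length $n$, whose coefficients are drawn from an unknown distribution. We find the minimax rate for recovering this distribution in the Wasserstein distance, with no restriction on the relative size of $N$ and $n$. For innovations with tail index $\alpha$, the rate is $N^{-1/2}$ if $\alpha<1$ and $N^{-1/2}+(Nn)^{-1/(1+\alpha)}$ if $1<\alpha<3$, with a logarithmic correction at $\alpha=1$. It is attained for every $n\ge4$ when only tail bounds on the innovations are known, and it cannot be improved when their law is smooth and completely known. For Gaussian innovations the rate is $N^{-1/2}+((n+\log N)\log N)^{-1/2}$. We also obtain the minimax rate for smooth mixing densities when $\alpha<2$, and a consistent estimator of the memory parameter from panels of fixed length.
\end{abstract}

\section{Introduction}

Since Robinson \cite{robi78} and Granger \cite{gran80}, long memory in aggregate data has been explained by heterogeneity of the underlying units. In the basic model each unit is a stationary random-coefficient AR(1) (RCAR(1)) process
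\begin{equation}\label{AR}
X(t)=aX(t-1)+\vep(t),\quad t\in\Z.
\end{equation}
The innovations $\vep(t)$ are i.i.d.\ with law $\mu$, and the coefficient $a\in(-1,1)$ is independent of them and has law $G$, the \emph{mixing distribution}. Pilipauskait\.e and Surgailis \cite{pili14} for $\alpha=2$, and Pilipauskait\.e, Skorniakov and Surgailis \cite{pili20} for $0<\alpha<2$, studied sums over a panel
\begin{equation}\label{panel}
\{X_i(t),\ i=1,\dots,N,\ t=1,\dots,n\}
\end{equation}
of independent copies of \eqref{AR}. They assumed that $\mu$ is attracted to an $\alpha$-stable law and that $G$ has a density $g$ with
\begin{equation}\label{beta}
g(x)\sim\psi_1(1-x)^{\beta-1},\quad x\uparrow1,\qquad \beta,\psi_1>0.
\end{equation}
The normalization, the stability index and the memory of their limits all depend on $G$. To use such results one has to learn $G$ from data. This is the \emph{disaggregation problem}.

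Robinson \cite{robi78} estimated moments of $G$ from \eqref{panel}, and Beran et al.\ \cite{ber10} fitted a beta distribution to estimates of the individual coefficients. Leipus et al.\ \cite{lei06} estimated $g$ from the aggregated series. The works closest to ours are those of Leipus, Philippe, Pilipauskait\.e and Surgailis. In \cite{lei17} they showed that the empirical distribution of the sample autocorrelations estimates $G$ at rate $N^{-1/2}$, under conditions which make $n$ grow faster than $N$. In \cite{lei20} they estimated $\beta$ from the same statistics, with $n$ growing as a power of $N$. Bias corrections for estimators of this kind are studied in \cite{okui19}. These nonparametric panel methods first estimate each coefficient, so they need $n\to\infty$. As pointed out in \cite{pili20}, the literature on this model also assumes finite variance. To our knowledge, the best possible accuracy as a function of $(N,n)$ was not known for any innovation law.

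In this paper we determine it. The loss is the Wasserstein distance $W$, that is, the $L^1$ distance between distribution functions, and $G$ need not be smooth. Table~\ref{table1} summarizes Theorem~\ref{thm2}. It covers the whole range $0<\alpha\le2$ of stability indices in \cite{pili14,pili20}.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{lll}
\hline
Innovations & Order of the minimax risk & The order is $N^{-1/2}$\\
\hline
$0<\alpha<1$ & $N^{-1/2}$ & for every $n\ge4$\\
$\alpha=1$ & $N^{-1/2}(1+n^{-1}\log N)^{1/2}$ & iff $n\gtrsim\log N$\\
$1<\alpha<3$ & $N^{-1/2}+(Nn)^{-1/(1+\alpha)}$ & iff $n\gtrsim N^{(\alpha-1)/2}$\\
\hline
Gaussian & $N^{-1/2}+((n+\log N)\log N)^{-1/2}$ & iff $n\gtrsim N/\log N$\\
\hline
\end{tabular}
\end{center}
\caption{Estimation of $G$ from \eqref{panel}, $N\ge2$, $n\ge4$. In the first three lines $\P(|\vep|>x)\asymp x^{-\alpha}$.}\label{table1}
\end{table}

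Heavy tails therefore help. With Gaussian innovations and fixed $n$, no estimator converges faster than $1/\log N$. With power tails, four observations per unit give a polynomial rate. If $\alpha<1$, they give the same rate as observing the coefficients $a_1,\dots,a_N$ themselves.

The first three lines have a heuristic explanation. When $|X(t)|>j$, the ratio $X(t+1)/X(t)$ locates $a$ to within about $1/j$. The panel contains about $Nnj^{-\alpha}$ shocks of this size. Hence the $j$th Fourier coefficient of $G$ should be estimable with variance $N^{-1}+j^\alpha/(Nn)$. Passing to the distribution function divides this variance by $j^2$, and $\sum_j j^{\alpha-2}$ converges exactly when $\alpha<1$.

Three difficulties stand between this argument and a proof. First, the probability of a large value depends on $a$, so the selected units are a biased sample. Second, the noise in the ratio is not negligible, because low frequencies must be estimated with thresholds that do not grow. Third, both effects depend on the unknown law $\mu$. We construct an exactly unbiased statistic for $\e^{\i ja}$, with variance $O(|j|^\alpha)$, from three consecutive observations and the law $\mu$. We then show that the same statistics, computed from a wrong guess of $\mu$, produce a better guess.

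Several ideas come from neighbouring problems. In regression with random coefficients, heavy-tailed regressors are known to give polynomial rates; see Hoderlein et al.\ \cite{hod10} and, for optimal rates in terms of the tail index, Holzmann and Meister \cite{hol20}. There the regressor is independent of the coefficients, which fails in \eqref{AR}. Division by a characteristic function is the usual deconvolution device \cite{fan91}, and our sample splitting follows Schick \cite{sch86}. The term $(n\log N)^{-1/2}$ in the Gaussian line, and its proof by matching moments, have counterparts for binomial mixtures in Vinayak et al.\ \cite{vin19}.

\medskip
{\it Notation.} The letters $C,c$ denote positive constants, not always the same, which do not depend on $N$, $n$, $j$ or $G$. We write $x\asymp y$ if $cy\le x\le Cy$. We put $\jb{j}:=1+|j|$, $e_j(y):=\e^{\i jy}$ and $c_j(G):=\int e_j\,\d G$. A $2\pi$-periodic function is expanded as $\psi=\sum_j\widehat\psi(j)e_j$. Distributions are identified with their distribution functions. For a random element $\xi$ of a Hilbert space, $\nrm{\xi}:=(\E\|\xi\|^2)^{1/2}$.

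\section{Main results}\label{sec2}

\subsection{Assumptions}

\begin{definition}
Let $\alpha>0$ and $L\ge8$. The class ${\cal P}(\alpha,L)$ consists of the laws of r.v.s $\vep$ such that
\begin{equation}\label{tail}
L^{-1}x^{-\alpha}\le\P(|\vep|>x)\le Lx^{-\alpha},\quad x\ge L.
\end{equation}
The class ${\cal G}(L)$ consists of the distributions $G$ on $(-1,1)$ such that $\P(|a|\le1-1/L)\ge1/L$. For $s>0$, ${\cal G}_s(L)$ is the set of $G\in{\cal G}(L)$ with $\sum_{j\in\Z}\jb{j}^{2s}|c_j(G)|^2\le L$.
\end{definition}

Every innovation law with $\alpha<2$ considered in \cite{pili20} belongs to ${\cal P}(\alpha,L)$ for some $L$. No symmetry, centering or density is required. The class ${\cal G}(L)$ allows atoms and any behavior near the unit root. Throughout, $X(t)=\sum_{k\ge0}a^k\vep(t-k)$ is the stationary solution of \eqref{AR}.

The next condition is used only for lower bounds.

\begin{definition}
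A law $\mu\in{\cal P}(\alpha,L)$ is \emph{regular} if it has a density $f$ such that:
\begin{itemize}
\item for $\alpha<2$, $f$ is absolutely continuous and $\int(f')^2/f<\infty$;
\item for $\alpha\ge2$, $f$ is positive and smooth, and $(\log f)^{(k)}$ is bounded for each $k\ge1$.
\end{itemize}
\end{definition}

Symmetric stable laws with $\alpha<2$ and all Student laws are regular.

\subsection{Risks and rates}

For distributions on $[-1,1]$ let
$$
W(G,G'):=\int_{-1}^1|G(y)-G'(y)|\,\d y=\sup\Big\{\int\psi\,\d(G-G'):\ \psi\text{ is 1-Lipschitz}\Big\}.
$$
For a set ${\cal P}$ of innovation laws, the minimax risks for $G$ and for its density $g$ are
$$
{\cal R}_{N,n}({\cal P}):=\inf_{\widehat G}\sup_{\mu\in{\cal P},\,G\in{\cal G}(L)}\E W(\widehat G,G),\qquad
{\cal R}^s_{N,n}({\cal P}):=\inf_{\widehat g}\sup_{\mu\in{\cal P},\,G\in{\cal G}_s(L)}\E\|\widehat g-g\|_{L^2(-1,1)}.
$$
The infima are over all estimators based on \eqref{panel}. Let $G_N$ be the empirical distribution of the unobserved coefficients $a_1,\dots,a_N$, and put
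$$
r_\alpha(x):=\begin{cases}x^{-1/2},&0<\alpha<1,\\ (x^{-1}\log x)^{1/2},&\alpha=1,\\ x^{-1/(1+\alpha)},&\alpha>1.\end{cases}
$$

\subsection{Minimax theorems}

The first theorem bounds the cost of not observing the coefficients. The bound depends only on the total number $Nn$ of observations.

\begin{theorem}\label{thm1}
Let $\alpha>0$, $N\ge2$ and $4\le n\le N^3$. There are estimators $\widehat c_j$, $j\in\Z$, and $\widehat G$, depending only on the data and on $\alpha,L$, such that for all $\mu\in{\cal P}(\alpha,L)$ and $G\in{\cal G}(L)$,
\begin{align}
\E|\widehat c_j-c_j(G_N)|^2&\le C\,\frac{\jb{j}^\alpha}{Nn},\quad j\in\Z,\label{four}\\
\E W(\widehat G,G_N)&\le C\,r_\alpha(Nn).\label{wass}
\end{align}
The constant $C$ depends only on $\alpha$ and $L$.
\end{theorem}

If $n>N^3$, we apply these estimators to the first $N^3$ observations of each series. The second theorem is our main result.

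\begin{theorem}\label{thm2}
In (i) and (ii), let $\mu\in{\cal P}(\alpha,L)$ be regular and let ${\cal P}$ be either $\{\mu\}$ or ${\cal P}(\alpha,L)$.

\medskip
\noi (i) Let $0<\alpha<3$. Then, uniformly in $N\ge2$ and $n\ge4$,
\begin{equation}\label{main}
{\cal R}_{N,n}({\cal P})\asymp N^{-1/2}+r_\alpha(Nn).
\end{equation}
For $\alpha\ge3$, \eqref{main} holds uniformly in $4\le n\le N^\gamma$, for each fixed $0<\gamma<2/(\alpha-1)$.

\medskip
\noi (ii) Let $0<\alpha<2$ and $s>0$, and let $L$ be large enough in terms of $s$. Then, uniformly in $N\ge2$ and $n\ge4$,
\begin{equation}\label{dens}
{\cal R}^s_{N,n}({\cal P})\asymp N^{-s/(2s+1)}+(Nn)^{-s/(2s+1+\alpha)}.
\end{equation}

\noi (iii) Let $\mu$ be the standard Gaussian law. Then, uniformly in $N\ge2$ and $n\ge2$,
\begin{equation}\label{gauss}
{\cal R}_{N,n}(\{\mu\})\asymp N^{-1/2}+\big((n+\log N)\log N\big)^{-1/2}.
\end{equation}
\end{theorem}

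\begin{corollary}\label{cor1}
Let $0<\alpha<3$, $\mu\in{\cal P}(\alpha,L)$, $G\in{\cal G}(L)$, and let $N\to\infty$ with $n=n_N\ge4$.

\medskip
\noi (i) Assume that $n\to\infty$ if $\alpha<1$, that $n/\log N\to\infty$ if $\alpha=1$, and that $n/N^{(\alpha-1)/2}\to\infty$ if $\alpha>1$. Then $\sqrt N(\widehat G-G)$ converges in distribution in $L^1(-1,1)$ to $B\circ G$, where $B$ is a Brownian bridge.

\medskip
\noi (ii) Assume \eqref{beta}, and put
$$
\widehat V(\delta):=\int(y-1+\delta)_+\,\widehat G(\d y),\qquad \widehat\beta(\delta):=\log_2\frac{\widehat V(2\delta)}{\widehat V(\delta)}-1,
$$
with $\widehat\beta(\delta):=0$ if $\widehat V(\delta)=0$. Then $\widehat\beta(1/\log N)\to\beta$ in probability. Suppose also that the relative error in \eqref{beta} is $O((1-x)^\nu)$, $\nu>0$, and take $\delta:=(N^{-1/2}+r_\alpha(Nn))^{1/(1+\beta+\nu)}$. Then $\widehat\beta(\delta)-\beta=O_{\rm p}(\delta^\nu)$.
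\end{corollary}

In particular, the exponent $\beta$ which governs the limits in \cite{pili20} can be estimated from panels of length four.

\begin{remark}
The lower bounds in (i) and (iii) are local. Their proofs work around any $G_0\in{\cal G}(L)$ with a density bounded below on $[1/4,3/4]$, and change $G_0$ only on that interval. Hence the rates do not improve if \eqref{beta} is imposed, even with known $\beta$ and $\psi_1$.
\end{remark}

\begin{remark}
Some questions remain open. The estimators use $\alpha$ and $L$, and adaptation to these is not treated. We do not claim that the rate in Corollary~\ref{cor1}(ii) is optimal. For $\alpha\ge3$, Theorem~\ref{thm2} does not cover long panels.
\end{remark}

\section{The estimator}\label{sec3}

This section constructs the statistics behind Theorem~\ref{thm1}. Fix an integer $m>1+\alpha/2$ and two smooth functions $w,\eta:\R\to[0,1]$. The function $w$ vanishes on $[-3,3]$ and equals $1$ outside $[-4,4]$. The function $\eta$ equals $1$ on $[-1,1]$ and has support in $(-2,2)$. Functions of $y$ containing the factor $\eta(y)$ are extended $2\pi$-periodically.

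Two large constants will be chosen, first $K\ge2$ and then $\Lambda$. Here and in the proofs of the two propositions below, $C$ and $c$ depend only on $\alpha,L$, while $C_\Lambda$ may also depend on $\Lambda$.

Let $\varphi$ be the characteristic function of $\vep$. By \eqref{geom} below, there is $R=R(\alpha,L)$ such that
\begin{equation}\label{quiet}
\P(|X(t)|\le R)\ge1/(2L).
\end{equation}
We always take $\Lambda\ge\max(L,2R)$, and so large that $\E\min(2,|\vep|/\Lambda)\le1/2$ throughout ${\cal P}(\alpha,L)$. Then, for $|\theta|\le1/\Lambda$, $\varphi(\theta)$ lies in the disc ${\cal D}:=\{z\in\mathbb C:|z-1|\le1/2\}$. Put
$$
x_j:=\Lambda\jb{j},\qquad p_j:=(Kx_j)^{-\alpha},\qquad P_j(v):=\frac1{p_j}\,\E\, w\Big(\frac{\vep}{Kx_j}+\frac vK\Big),\quad |v|\le2.
$$
The variable under the expectation vanishes if $|\vep|\le2Kx_j$ and equals $1$ if $|\vep|>5Kx_j$. So, by \eqref{tail}, $P_j$ belongs to
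$$
{\cal C}:=\big\{Q:\ c_0\le Q\le L,\ \ \|Q^{(l)}\|_\infty\le C_0/K,\ 1\le l\le m\big\},
$$
where $c_0:=5^{-\alpha}/L$ and $C_0:=L\max_{l\le m}\|w^{(l)}\|_\infty$. This is a bounded closed convex subset of the complex Sobolev space ${\cal H}:=H^m(-2,2)$.

The functions $P_j$ and $\varphi$ are all we need to know about $\mu$. A \emph{guess} $\g$ consists of functions $Q_j\in{\cal C}$, $j\in\Z$, and a measurable function $\widetilde\varphi:[-1/\Lambda,1/\Lambda]\to{\cal D}$. A guess may be random, and its error is
$$
{\rm err}(\g):=\max\Big\{\sup_{|\theta|\le1/\Lambda}\nrm{\widetilde\varphi(\theta)-\varphi(\theta)},\ \sup_j\,\jb{j}^{-\alpha/2}\nrm{Q_j-P_j}\Big\},
$$
where $Q_j-P_j$ is measured in ${\cal H}$. Every guess has ${\rm err}(\g)\le C$. The \emph{trivial guess} is $Q_j\equiv1$, $\widetilde\varphi\equiv1$.

Given a guess, define
\begin{equation}\label{U}
U_j(z_0,z_1,z_2):=\begin{cases}
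\dfrac{\e^{\i jz_1/z_0}}{\widetilde\varphi(j/z_0)},&|z_0|>x_j,\\[4mm]
\dfrac{w(z_1/(Kx_j))}{p_jQ_j(0)}\,\dfrac{\e^{\i jz_2/z_1}}{\widetilde\varphi(j/z_1)},&|z_0|\le x_j.
\end{cases}
\end{equation}
The second expression is read as $0$ when the factor $w$ vanishes. Thus $U_j$ uses the first transition if the process is already large, and otherwise uses the second transition if a large shock has occurred. According to the guess, the relative selection bias in the second case is
$$
\rho_{j,z}(y):=\eta(y)\Big(\frac{Q_j(yz/x_j)}{Q_j(0)}-1\Big)\quad\text{if }|z|\le x_j,\qquad \rho_{j,z}:=0\quad\text{if }|z|>x_j.
$$
We remove it by mixing neighbouring frequencies. For $|a|\le1$ and $z\in\R$, let $\E_{a,z}$ denote expectation, with the guess held fixed, over
$$
z_0=z,\qquad z_1=az_0+\vep_1,\qquad z_2=az_1+\vep_2,
$$
where $\vep_1,\vep_2$ are independent with law $\mu$.

\begin{proposition}\label{prop1}
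There is $K=K(\alpha,L)$ with the following properties.

\medskip
\noi (i) Each guess determines coefficients $\lambda_{j,l}(z)$ such that
\begin{equation}\label{inv}
e_j=\sum_{l\in\Z}\lambda_{j,l}(z)\,e_l\,(1+\rho_{l,z}),\qquad|\lambda_{j,l}(z)|\le\kappa_*(l-j).
\end{equation}
Here $\kappa_*$ is a fixed sequence with $\sum_l\kappa_*(l)\jb{l}^{\alpha/2}\le2$.

\medskip
\noi (ii) The statistic $F_j(z_0,z_1,z_2):=\sum_l\lambda_{j,l}(z_0)U_l(z_0,z_1,z_2)$ satisfies
\begin{equation}\label{var}
\E_{a,z}|F_j|^2\le C_\Lambda\jb{j}^\alpha.
\end{equation}

\noi (iii) For all fixed $a,z$, the bias $B_j(a,z):=\E_{a,z}F_j-\e^{\i ja}$ satisfies
\begin{equation}\label{bias}
\nrm{B_j(a,z)}\le C\,{\rm err}(\g)\,\jb{j}^{\alpha/2}.
\end{equation}
\end{proposition}

\begin{remark}
If $\mu$ is known, we may take $Q_j=P_j$ and $\widetilde\varphi=\varphi$. Then $F_j$ is unbiased for every $a\in[-1,1]$ and every initial value. In this case Theorem~\ref{thm1} holds for all $n\ge3$ and all $G$.
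\end{remark}

We next describe how to improve a guess. Each unknown quantity has the form $\E\chi(\vep)$, where $\chi$ takes values in a Hilbert space:
\begin{equation}\label{chi}
\chi(u):=\e^{\i\theta u}\ \text{ for }\varphi(\theta),\qquad
\chi(u):=\frac1{p_j}\,w\Big(\frac u{Kx_j}+\frac{\cdot}K\Big)\in{\cal H}\ \text{ for }P_j.
\end{equation}
Let $q:=\lfloor(n-1)/3\rfloor$. Cut each series into the $q$ \emph{blocks}
$$
(y_0,y_1,y_2,y_3):=(X(t),X(t+1),X(t+2),X(t+3)),\quad t=1,4,\dots,3q-2,
$$
and call a block \emph{quiet} if $|y_0|\le R$. For a quiet block put
\begin{equation}\label{T}
\psi(y):=\eta(y)\big(\chi(y_1-yy_0)-\chi(y_1)\big),\qquad
T:=\chi(y_1)+\sum_{l\in\Z}\widehat\psi(l)F_l(y_1,y_2,y_3).
\end{equation}
The sum estimates $\psi(a)$, and $\chi(y_1)+\psi(a)=\chi(\vep(t+1))$. Since $\chi$ varies slowly, $\psi$ is small. So an error in the guess has only a small effect on $T$.

Now take $M$ series independent of $\g$. If they contain at least $Mq/(4L)$ quiet blocks, average $T$ over these blocks and project the result onto ${\cal D}$ or ${\cal C}$, respectively. Doing so for all $\theta$ and $j$ defines a new guess $\g'$. If there are fewer quiet blocks, let $\g'$ be the trivial guess.

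\begin{proposition}\label{prop2}
There is $\Lambda=\Lambda(\alpha,L)$ such that, for all $M\ge1$ and $n\ge4$,
\begin{equation}\label{contr}
{\rm err}(\g')\le\tfrac14\,{\rm err}(\g)+C(Mn)^{-1/2}+C\e^{-cM}.
\end{equation}
\end{proposition}

\section{Proofs}\label{sec4}

We start with two elementary inequalities and two lemmas.

Let $0<\varrho<1$. If $|\vep(k)|\le(1-\sqrt\varrho)\varrho^{-k/2}u$ for all $k\ge0$, then $\sum_k\varrho^k|\vep(k)|\le u$. A union bound and \eqref{tail} therefore give
\begin{equation}\label{geom}
\P\Big(\sum_{k\ge0}\varrho^k|\vep(k)|>u\Big)\le C(\alpha,L,\varrho)\,u^{-\alpha},\quad u>0.
\end{equation}

For distributions $G,G'$ on $[-1,1]$ and any integer $J\ge1$,
\begin{equation}\label{smooth}
W(G,G')\le\frac CJ+\Big(\sum_{1\le|j|\le J}\frac{|c_j(G)-c_j(G')|^2}{j^2}\Big)^{1/2};
\end{equation}
see \cite{bob21} for inequalities of this type. To check it, extend a 1-Lipschitz function on $[-1,1]$ to a $2\pi$-periodic 1-Lipschitz function $\psi$. Then $\sum_j j^2|\widehat\psi(j)|^2\le1$. Convolution with a Jackson kernel of degree at most $J$ changes $\psi$ by at most $C/J$ and does not increase $|\widehat\psi(j)|$. The Cauchy--Schwarz inequality gives \eqref{smooth}.

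The first lemma bounds the information that one series carries about the fine structure of $G$. Let $I:=[1/4,3/4]$. Let $\Pi_G$ be the joint law of $X(1),\dots,X(n)$ and the past innovations $\vep(t)$, $t\le0$. Revealing these innovations can only decrease the minimax risk. We write $\|\cdot\|_2$ for the norm of $L^2(I)$.

\begin{lemma}\label{lem1}
Let $\mu\in{\cal P}(\alpha,L)$ be regular. If $\alpha<2$, put $d:=1$ and $u_0:=1$. If $\alpha\ge2$, fix $\delta\in(0,2)$ and an integer $d>\alpha/\delta$, and put $u_0:=n^{1/(2-\delta)}$. Suppose that $G$ has a density at least $c_1>0$ on $I$, and that $G'-G$ has density
$$
\Delta=\sum_{k\ge k_0}\Gamma_k^{(d)},\qquad 2^{k_0}\ge u_0,
$$
where the sum is finite and the $\Gamma_k$ are smooth with support in $I$. Put $b_k:=\|\Gamma_k^{(d)}\|_2+2^{kd}\|\Gamma_k\|_2$. Then the chi-square divergence satisfies
\begin{equation}\label{info}
\chi^2(\Pi_{G'},\Pi_G)\le\frac C{c_1}\min\Big\{\|\Delta\|_2^2,\ n\sum_{k\ge k_0}2^{-k\alpha}b_k^2\Big\}.
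\end{equation}
\end{lemma}

\begin{proof}
Let $\omega$ be the product of the law of $(\vep(t))_{t\le0}$ and Lebesgue measure on $\R^n$. Given $a$, the data have the $\omega$-density
$$
\pi_a=f(x_1-H(a))\prod_{t=2}^nf(x_t-ax_{t-1}),\qquad H(a):=\sum_{k\ge1}a^k\vep(1-k).
$$
In this proof $x_t$ denotes the value of $X(t)$. Put
$$
Z:=1+\sum_{k\ge1}(7/8)^k|\vep(1-k)|,\qquad Y:=\max(Z,|x_1|,\dots,|x_n|).
$$
Both are functions of the data, and $|H^{(l)}|\le C_lZ$ on $I$ for each $l\ge0$. We claim that, for $a\in I$ and $u\ge u_0$,
\begin{equation}\label{two}
\int_{Y>u}\pi_a\,\d\omega\le Cnu^{-\alpha},\qquad
\int_{Y\le u}\frac{(\partial_a^d\pi_a)^2}{\pi_a}\,\d\omega\le Cnu^{2d-\alpha}.
\end{equation}
The first bound follows from \eqref{geom}. For the second, let $\ell:=\log f$, and let $\E_a$ be expectation given $a$. The score is
$$
S_1:=\partial_a\log\pi_a=-H'(a)\ell'(\vep(1))-\sum_{t=2}^nX(t-1)\ell'(\vep(t)),\qquad\E\ell'(\vep)=0.
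$$

Let $\alpha<2$. The function $a\mapsto\pi_a$ is absolutely continuous on $I$, since $H$ is analytic, and its derivative vanishes a.e.\ where $\pi_a=0$. On $\{Y\le u\}$ we may insert the factors $\1(Z\le u)$ and $\1(|X(t-1)|\le u)$ into the respective terms of $S_1$. The terms are then orthogonal. By \eqref{geom}, the second integral in \eqref{two} is at most
$$
C\,\E\ell'(\vep)^2\,\big(\E[Z^2;Z\le u]+n\E_a[X(1)^2;|X(1)|\le u]\big)\le Cnu^{2-\alpha}.
$$

Let $\alpha\ge2$, and put $A^2:=Z^2+\sum_{t<n}X(t)^2$. The derivatives of $\ell$ are bounded, so $|\partial_a^k\log\pi_a|\le CA^k$ for $2\le k\le d$. Fa\`a di Bruno's formula gives $|\partial_a^d\pi_a|/\pi_a\le C(|S_1|+A)^d$. Stop the martingale $S_1$ at the first $t\ge0$ for which $\max(Z,|X(1)|,\dots,|X(t)|)>u$. This changes nothing on $\{Y\le u\}$. Before that time $|\vep(t)|\le Cu$. Moreover, \eqref{AR} and $a\le3/4$ imply
$$
\sum_{1\le t\le t'}X(t)^2\le C\Big(Z^2+\sum_{1\le t\le t'}\vep(t)^2\Big)\quad\text{for every }t'.
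$$
Hence the quadratic variation of the stopped martingale is at most $C\widetilde A^2$, where
$$
\widetilde A^2:=\min(Z^2,u^2)+\sum_{t=1}^n\min(\vep(t)^2,u^2).
$$
The same bound holds for $A^2$ on $\{Y\le u\}$. By the inequalities of Burkholder and Rosenthal, the second integral in \eqref{two} is at most
$$
C\E\widetilde A^{2d}\le C\big((n\log2u)^d+nu^{2d-\alpha}\big).
$$
As $n\le u^{2-\delta}$ and $d\delta>\alpha$, the first term is at most $Cu^{2d-\alpha}$. This proves \eqref{two}.

The density of $\Pi_G$ is at least $c_1\bar\pi$, where $\bar\pi:=\int_I\pi_a\,\d a$. So
$$
c_1\chi^2(\Pi_{G'},\Pi_G)\le\int\frac{(\int_I\Delta\,\pi_a\,\d a)^2}{\bar\pi}\,\d\omega.
$$
The Cauchy--Schwarz inequality gives the first bound in \eqref{info}. For the second, split the sample space into $E_{k_0}:=\{Y\le2^{k_0}\}$ and $E_i:=\{2^{i-1}<Y\le2^i\}$, $i>k_0$. On $E_i$, integrate by parts $d$ times in the terms with $k\ge i$, and then apply the Cauchy--Schwarz inequality:
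$$
\frac{(\int_I\Delta\,\pi_a\,\d a)^2}{\bar\pi}\le2\int_I\Big(\sum_{k<i}\Gamma_k^{(d)}\Big)^2\pi_a\,\d a+2\int_I\Big(\sum_{k\ge i}\Gamma_k\Big)^2\frac{(\partial_a^d\pi_a)^2}{\pi_a}\,\d a.
$$
The first sum is empty for $i=k_0$. Integrate over $E_i$, use \eqref{two} and sum over $i$. With $\tilde b_k:=2^{-k\alpha/2}b_k$, the result is at most
$$
Cn\sum_{i\ge k_0}\Big(\sum_{k<i}2^{-(i-k)\alpha/2}\,\tilde b_k+\sum_{k\ge i}2^{-(k-i)(d-\alpha/2)}\,\tilde b_k\Big)^2.
$$
Since $d>\alpha/2$, Young's convolution inequality bounds this by $Cn\sum_k\tilde b_k^2$.
\end{proof}

The second lemma is a version, for absolute loss, of the van Trees argument \cite{gill95}. Below, $|\cdot|$ is the Euclidean norm and ${\rm TV}$ the total variation distance.

\begin{lemma}\label{lem2}
Let the data have law $\P_\theta$, $\theta\in[-2,2]^D$, where ${\rm TV}(\P_\theta,\P_{\theta'})\le C_1|\theta-\theta'|$. Let the coordinates of $\theta$ be i.i.d.\ with density $\cos^2(\pi u/2)$ on $[-1,1]$. Then every statistic $S$ and every $v\in\R^D$ satisfy
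$$
\E|S-v\cdot\theta|\ge c|v|,
$$
where $c>0$ depends only on $C_1$.
\end{lemma}

\begin{proof}
Let $v\ne0$ and $h:=tv/|v|$ with $0<t\le1$. The square root of the prior density of one coordinate is Lipschitz on $\R$, and squared Hellinger distance is subadditive over products. So the laws of $\theta$ and $\theta+h$ are at total variation distance at most $Ct$. Hence the laws of the pairs $(\theta,\text{data})$ and $(\theta+h,\text{data})$ are at distance at most $(C+C_1)t$. Choose $t$ so that this is at most $1/2$. The events
$$
\{|S-v\cdot\theta|<t|v|/2\},\qquad\{|S-v\cdot(\theta+h)|<t|v|/2\}
$$
are disjoint, and their probabilities differ by at most $1/2$. So the first has probability at most $3/4$, and $\E|S-v\cdot\theta|\ge t|v|/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Fix $K$ and $\Lambda$ as in Propositions~\ref{prop1} and \ref{prop2}, which are proved at the end of this section. Divide the series into two halves, of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$. Within each half form disjoint groups of $1,2,4,\dots,2^k$ series, with $k$ maximal, so that $2^k\asymp N$. Start from the trivial guess and update it with each group in turn. By \eqref{contr}, the final guess has error at most
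\begin{equation}\label{final}
C4^{-k}+C\sum_{i=0}^k4^{i-k}\big((2^in)^{-1/2}+\e^{-c2^i}\big)\le C\big((Nn)^{-1/2}+N^{-2}\big)\le C(Nn)^{-1/2}.
\end{equation}
The last step uses $n\le N^3$.

Let $\widehat c_j$ be the average of $F_j(y_0,y_1,y_2)$ over all $Nq$ blocks, where each half uses the guess obtained from the other half. For a block of the $i$th series write
$$
F_j-\e^{\i ja_i}=(F_j-\E_{a_i,y_0}F_j)+B_j(a_i,y_0).
$$
Fix one half and condition on the guess it uses. The first terms on the right are then martingale differences within each series and are independent across series. By \eqref{var}, their sum has $L^2(\P)$ norm at most $C\jb{j}^{\alpha/2}(Nq)^{1/2}$. The pair $(a_i,y_0)$ is independent of the guess. So \eqref{bias} and \eqref{final} bound the norm of each bias term by $C\jb{j}^{\alpha/2}(Nn)^{-1/2}$. Since $q\asymp n$, adding the two halves gives \eqref{four}.

Let $J:=\lceil(Nn)^{1/(1+\alpha)}\rceil$, and let $\widehat G$ be a measurable minimizer of
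\begin{equation}\label{fit}
\sum_{1\le|j|\le J}j^{-2}|c_j(G')-\widehat c_j|^2
\end{equation}
over distributions $G'$ on $[-1,1]$. As $G_N$ is a competitor, \eqref{smooth}, the triangle inequality and \eqref{four} give
$$
\E W(\widehat G,G_N)\le\frac CJ+C\Big(\frac1{Nn}\sum_{j=1}^Jj^{\alpha-2}\Big)^{1/2}\le Cr_\alpha(Nn).
$$
This proves \eqref{wass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
In (i) and (ii) it is enough to prove the upper bounds for ${\cal P}(\alpha,L)$ and the lower bounds for $\{\mu\}$.

\medskip
\noi{\it Upper bounds in \eqref{main} and \eqref{dens}.} We may assume $n\le N^3$. Indeed, in the cases where larger $n$ is allowed, the first term of the rate already dominates at $n=N^3$. The bound in \eqref{main} follows from \eqref{wass} and $\E W(G_N,G)\le N^{-1/2}$. For \eqref{dens}, let $\widehat g$ be the real part of $(2\pi)^{-1}\sum_{|j|\le J}\widehat c_je_{-j}$. By \eqref{four} and Parseval's identity,
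$$
\E\|\widehat g-g\|_{L^2(-1,1)}^2\le C\Big(J^{-2s}+\frac JN+\frac{J^{1+\alpha}}{Nn}\Big).
$$
Take $J\asymp J_s:=\min\{N^{1/(2s+1)},(Nn)^{1/(2s+1+\alpha)}\}$.

\medskip
\noi{\it Lower bounds in \eqref{main} and \eqref{dens}.} Let $G_0$ have a smooth density which is supported in $[1/8,7/8]$ and is at least $1$ on $I$. If $\alpha<2$, put $d:=1$. If $\alpha\ge2$, define $\delta$ by
$$
2-\delta=\frac{1+\alpha}{1+1/\gamma},
$$
where $\gamma:=1$ for $2\le\alpha<3$. Then $0<\delta<2$, because $\gamma<2/(\alpha-1)$, and we take $d$ as in Lemma~\ref{lem1}.

Fix a smooth function $\Phi\not\equiv0$ with support in $(0,1)$, and let $\Psi:=\Phi^{(d-1)}$. For a finite set ${\cal S}$ of integers $k\ge2$ and for $\sigma>0$, put
$$
G_\theta(y):=G_0(y)+\sigma\sum_{k\in{\cal S}}\sum_l\theta_{k,l}\Psi(2^ky-l),\qquad|\theta_{k,l}|\le2.
$$
Here $l$ runs over the integers with $2^{-k}[l,l+1]\subset I$. If $\sigma\sum_{k\in{\cal S}}2^k$ is below a small constant, then $G_\theta\in{\cal G}(L)$ and its density is at least $1/2$ on $I$. This holds for all choices below, provided $c$ is small.

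Apply Lemma~\ref{lem1} to $G_\theta$ and $G_{\theta'}$, with
$$
\Gamma_k(y)=\sigma2^{k(1-d)}\sum_l(\theta'_{k,l}-\theta_{k,l})\Phi(2^ky-l),\qquad b_k^2\le C\sigma^22^k\sum_l(\theta'_{k,l}-\theta_{k,l})^2.
$$
By Pinsker's inequality, the total variation distance for $N$ series is at most $(N\chi^2)^{1/2}$. So the hypothesis of Lemma~\ref{lem2} holds, with $C_1$ independent of $N$ and $n$, under either of the conditions
\begin{align}
&{\cal S}=\{k\}\quad\text{and}\quad N\sigma^22^k\le1,\label{condA}\\
&2^k\ge u_0\quad\text{and}\quad Nn\sigma^22^{k(1-\alpha)}\le1\quad\text{for all }k\in{\cal S}.\label{condB}
\end{align}
For fixed $y$, we have $G_\theta(y)=G_0(y)+v(y)\cdot\theta$, where
$$
|v(y)|^2\le C\sigma^2\#{\cal S},\qquad\int_I|v(y)|^2\,\d y\ge c\sigma^2\#{\cal S}.
$$
Apply Lemma~\ref{lem2} for each $y$ and integrate over $I$. Under \eqref{condA} or \eqref{condB}, this gives
$$
{\cal R}_{N,n}(\{\mu\})\ge c\int_I|v(y)|\,\d y\ge c\sigma(\#{\cal S})^{1/2}.
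$$
We make three choices.
\begin{itemize}
\item For any $\alpha$, take ${\cal S}=\{2\}$ and $\sigma=cN^{-1/2}$. Then \eqref{condA} holds and the bound is $cN^{-1/2}$. This settles $\alpha<1$, and also $2\le\alpha<3$ with $n>N$.
\item For $\alpha=1$, take ${\cal S}=\{k:2\le k\le2+\frac14\log_2(Nn)\}$ and $\sigma=c(Nn)^{-1/2}$. Then \eqref{condB} holds and the bound is $cr_1(Nn)$.
\item For $\alpha>1$, take ${\cal S}=\{k\}$ and $\sigma=c2^{-k}$, where $k\ge2$ is minimal with $2^{k(1+\alpha)}\ge Nn$. If $\alpha\ge2$, then $n\le N^\gamma$ gives $2^k\ge n^{(1+1/\gamma)/(1+\alpha)}=u_0$. So \eqref{condB} holds and the bound is $cr_\alpha(Nn)$.
\end{itemize}
This proves (i).

For (ii), take ${\cal S}=\{k\}$ and $\sigma=c2^{-k(s+1)}$, where $k\ge2$ is minimal with $2^k\ge J_s$. Then \eqref{condA} or \eqref{condB} holds. For each integer $p\ge0$, the density of $G_\theta-G_0$ has $H^p$ norm at most $C_p\sigma2^{k(p+1)}$. By interpolation its $H^s$ norm is bounded, so $G_\theta\in{\cal G}_s(L)$ for $L$ large enough. Apply Lemma~\ref{lem2} to the density of $G_\theta$ at each $y\in I$ and integrate. This gives ${\cal R}^s_{N,n}(\{\mu\})\ge c\sigma2^k\ge cJ_s^{-s}$, which proves (ii).

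\medskip
\noi{\it Lower bound in \eqref{gauss}.} The term $N^{-1/2}$ follows as above, because the first bound in \eqref{info} uses only the Cauchy--Schwarz inequality. For the second term, consider the density of $(X(1),\dots,X(n))$ given $a$:
$$
\pi_a(x)=(2\pi)^{-n/2}(1-a^2)^{1/2}\exp\Big\{-\frac12(1-a^2)x_1^2-\frac12\sum_{t=2}^n(x_t-ax_{t-1})^2\Big\}.
$$
It is analytic in $a=u+\i v$ within distance $1/16$ of $I$, and there
$$
|\pi_a(x)|\le C\pi_u(x)\exp\Big\{\frac{v^2}2\sum_tx_t^2\Big\}.
$$
The covariance matrix under $\pi_u$ has eigenvalues at most $(1-u)^{-2}\le(16/3)^2$. Hence $\|\pi_a\|_{L^1}\le C\e^{Cnv^2}$, and Cauchy's formula gives
\begin{equation}\label{cauchy}
\|\partial_a^k\pi_a\|_{L^1}\le Ck!\,\varrho^{-k}\e^{Cn\varrho^2},\qquad a\in I,\quad0<\varrho\le1/16.
\end{equation}
Let $k\ge1$, $h:=\varrho/k$ and $(\tau\psi)(y):=\psi(y-h)$. Put
$$
\Delta:=2^{-k}({\rm Id}-\tau)^k\Delta_0,\qquad\Delta_0(y):=\1(1/4\le y\le1/2)\cos(\pi y/h).
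$$
Then $\Delta$ is supported in $I$, $|\Delta|\le1$ and $\int\Delta=0$. So $G_1(\d y):=G_0(\d y)+\Delta(y)\,\d y$ belongs to ${\cal G}(L)$. A shift by $h$ changes the sign of $\cos(\pi y/h)$. Therefore
$$
W(G_0,G_1)\ge\frac h\pi\int\Delta(y)\cos(\pi y/h)\,\d y=\frac h\pi\int_{1/4}^{1/2}\cos^2(\pi y/h)\,\d y\ge ch.
$$
On the other hand, moving the $k$ differences onto $\pi_a$ and using \eqref{cauchy}, we get
$$
\Big\|\int\Delta(a)\pi_a\,\d a\Big\|_{L^1}\le(h/2)^k\sup_{a\in I}\|\partial_a^k\pi_a\|_{L^1}\le C2^{-k}\e^{Cn\varrho^2}.
$$
Take $\varrho:=\frac1{16}(\log N/(n+\log N))^{1/2}$ and $k:=\lceil C_2\log N\rceil$. For a large constant $C_2$, the last bound is at most $1/N$. The laws of the panel under $G_0$ and $G_1$ are then at total variation distance at most $1/2$. So the minimax risk is at least $ch\asymp((n+\log N)\log N)^{-1/2}$.

\medskip
\noi{\it Upper bound in \eqref{gauss}} (case $n-1<8\log N$). We need the rate $1/\log N$. Given $a$, the ratio $\xi:=X(2)/X(1)$ is Cauchy with location $a$ and scale $\sqrt{1-a^2}$. The Poisson formula for the upper half-plane (cf.\ \cite{mcc96}) gives
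$$
\E\Big[\Big(\i\,\frac{\xi-\i}{\xi+\i}\Big)^l\,\Big|\,a\Big]=b^l,\qquad b:=\frac a{1+\sqrt{1-a^2}},\quad l\ge1.
$$
These statistics have modulus one. So each moment of $b$ can be estimated with $L^2$ error at most $N^{-1/2}$. As in \cite{kong17}, choose a distribution on $[-1,1]$ whose first $k$ moments are closest to these estimates. By Jackson's theorem, a 1-Lipschitz function vanishing at $0$ is within $C/k$ of a polynomial of degree $k$. This polynomial is bounded by $C$ on $[-1,1]$, so the moduli of its coefficients sum to at most $C^k$. Hence the law of $b$ is estimated with Wasserstein risk at most $C/k+C^kN^{-1/2}$. Take $k:=\lceil c\log N\rceil$ with $c$ small, and map back by the 2-Lipschitz function $a=2b/(1+b^2)$.

\medskip
\noi{\it Upper bound in \eqref{gauss}} (case $n-1\ge8\log N$). We stop each series at a fixed level of information, in the spirit of Lai and Siegmund \cite{lai83}. Let $A_t:=\sum_{1\le s\le t}|X(s)|$ and $A:=(n-1)/8$, and put
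$$
\theta_t:=\frac jA\,\frac{\min(A_t,A)-\min(A_{t-1},A)}{X(t)},\qquad F:=\exp\sum_{t=1}^{n-1}\Big(\i\theta_tX(t+1)+\frac{\theta_t^2}2\Big).
$$
Since $|\theta_t|\le|j|/A$, we have $|F|\le\e^{Cj^2/n}$. Given $a$, the variable $F\exp\{-\i a\sum_t\theta_tX(t)\}$ is the terminal value of a martingale with mean $1$. Also, $\sum_t\theta_tX(t)=j$ on $\{A_{n-1}\ge A\}$.

Given $a$ and the earlier observations, $|X(t)|>1/2$ with probability at least $1/2$. So the Azuma--Hoeffding inequality gives $\P(A_{n-1}<A\,|\,a)\le\e^{-(n-1)/8}\le1/N$. It follows that $|\E[F\,|\,a]-\e^{\i ja}|\le2\e^{Cj^2/n}/N$. The average $\widehat c_j$ of $F$ over the $N$ series therefore satisfies
$$
\E|\widehat c_j-c_j(G)|^2\le CN^{-1}\e^{C_3j^2/n}.
$$
Take $J:=\lceil c\sqrt{n\log N}\rceil$, with $c$ so small that $\e^{C_3J^2/n}\le CN^{1/8}$, and minimize \eqref{fit}. Splitting the sum in \eqref{smooth} at $|j|=\sqrt n$ gives
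$$
\E W(\widehat G,G)\le CJ^{-1}+CN^{-1/2}\big(1+N^{1/8}n^{-1/2}\big)^{1/2}.
$$
If $n\ge N^{1/4}$, the last term is at most $CN^{-1/2}$. Otherwise it is at most $CN^{-7/16}\le C/J$. This completes the proof of Theorem~\ref{thm2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
(i) By \eqref{wass}, $\sqrt N\,W(\widehat G,G_N)\to0$ in probability. The central limit theorem in $L^2(-1,1)$ gives the stated limit for $\sqrt N(G_N-G)$.

(ii) Define $V$ as $\widehat V$, with $G$ in place of $\widehat G$. The integrand is 1-Lipschitz, so
$$
|\widehat V(\delta)-V(\delta)|\le W(\widehat G,G)=O_{\rm p}\big(N^{-1/2}+r_\alpha(Nn)\big).
$$
By \eqref{beta}, $V(\delta)\sim\psi_1\delta^{\beta+1}/(\beta(\beta+1))$ as $\delta\to0$. Under the additional assumption, the relative error in this relation is $O(\delta^\nu)$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1}]
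(i) Since $Q_j\in{\cal C}$, the function $\rho_{j,z}$ and its first $m$ derivatives are bounded by $C/K$, where $C$ does not depend on $K$ or $\Lambda$. Hence
$$
|\widehat\rho_{j,z}(l)|\le\kappa(l):=CK^{-1}\jb{l}^{-m}.
$$
As $m>1+\alpha/2$, we can fix $K$ so that $\sum_l\kappa(l)\jb{l}^{\alpha/2}\le1/2$. Let $\kappa_*:=\sum_{k\ge0}\kappa^{*k}$ be the sum of the convolution powers of $\kappa$. The inequality $\jb{l+l'}\le\jb{l}\jb{l'}$ gives
\begin{equation}\label{env}
\sum_l\kappa_*(l-j)\jb{l}^{\alpha/2}\le2\jb{j}^{\alpha/2}.
\end{equation}
On the space of absolutely convergent Fourier series define a linear operator by ${\cal A}_ze_l:=e_l\rho_{l,z}$. Its matrix entry at $(l',l)$ is at most $\kappa(l'-l)$ in modulus, so its norm is at most $1/2$. Let $\lambda_{j,l}(z)$ be the $l$th Fourier coefficient of
$$
({\rm Id}+{\cal A}_z)^{-1}e_j=\sum_{k\ge0}(-{\cal A}_z)^ke_j.
$$
Then \eqref{inv} holds.

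(ii) All arguments of $\widetilde\varphi$ in \eqref{U} lie in $[-1/\Lambda,1/\Lambda]$, and $|\widetilde\varphi|\ge1/2$ there. If $|z|>x_l$, then $|U_l|\le2$. If $|z|\le x_l$, then
\begin{equation}\label{sel}
p_l^{-1}\,\E_{a,z}w(z_1/(Kx_l))=P_l(az/x_l)\le L,
\end{equation}
and so $\E_{a,z}|U_l|^2\le4Lc_0^{-2}p_l^{-1}$. In both cases $\E_{a,z}|U_l|^2\le C_\Lambda\jb{l}^\alpha$. By \eqref{inv} and \eqref{env}, the series defining $F_j$ converges absolutely, almost surely and in $L^2$, and \eqref{var} holds.

(iii) Put $b_l:=\E_{a,z}U_l-\e^{\i la}(1+\rho_{l,z}(a))$. By \eqref{inv}, $B_j(a,z)=\sum_l\lambda_{j,l}(z)b_l$.

If $|z|>x_l$, then $\E_{a,z}U_l=\e^{\i la}(\varphi/\widetilde\varphi)(l/z)$, and so $|b_l|\le2|\widetilde\varphi-\varphi|(l/z)$. If $|z|\le x_l$, integrating first over $\vep_2$ gives
$$
\E_{a,z}U_l=\frac{\e^{\i la}}{p_lQ_l(0)}\,\E_{a,z}\Big[w\Big(\frac{z_1}{Kx_l}\Big)\frac{\varphi(l/z_1)}{\widetilde\varphi(l/z_1)}\Big].
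$$
In this case $1+\rho_{l,z}(a)=Q_l(az/x_l)/Q_l(0)$, since $\eta(a)=1$. So, by \eqref{sel},
$$
|b_l|\le\frac1{c_0}\|Q_l-P_l\|_\infty+\frac2{c_0p_l}\,\E_{a,z}\Big[w\Big(\frac{z_1}{Kx_l}\Big)\,|\widetilde\varphi-\varphi|(l/z_1)\Big].
$$
Now take the $L^2$ norm over the guess. Minkowski's inequality, \eqref{sel} and the bound $\|\cdot\|_\infty\le C\|\cdot\|_{\cal H}$ give, in both cases,
$$
\nrm{b_l}\le C\,{\rm err}(\g)\jb{l}^{\alpha/2},
$$
with $C$ independent of $\Lambda$. The coefficients $\lambda_{j,l}(z)$ are random, but their bound in \eqref{inv} is not. Hence \eqref{bias} follows from \eqref{env}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2}]
Fix $\chi$ as in \eqref{chi} and a quiet block starting at time $t$. In the first case of \eqref{chi}, put $D:=1$ and $j:=0$. In the second, put $D:=p_j^{-1}\1(|\vep(t+1)|>Kx_j)$. In both cases
\begin{equation}\label{D}
\E D\le L,\qquad\E D^2\le C_\Lambda\jb{j}^\alpha.
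\end{equation}
In the second case $\chi$ vanishes on $[-2Kx_j,2Kx_j]$, and $3R\le Kx_j$. Hence, in both cases,
$$
\|\chi^{(l)}(u)\|\le C\Lambda^{-l}D\qquad\text{for }0\le l\le m,\quad|u-\vep(t+1)|\le3R.
$$
For $|y|\le2$, the point $u=y_1-yy_0=\vep(t+1)+(a-y)y_0$ lies in this range. So the function $\psi$ in \eqref{T} and its first $m$ derivatives are bounded by $CRD/\Lambda$. Therefore $\|\widehat\psi(l)\|\le CD\Lambda^{-1}\jb{l}^{-m}$, and
\begin{equation}\label{small}
\sum_l\|\widehat\psi(l)\|\,\jb{l}^{\alpha/2}\le\frac{CD}\Lambda.
\end{equation}
Together with \eqref{var}, these bounds show that $T$ is well defined and, in the first case, almost surely continuous in $\theta$. So $\g'$ is indeed a guess.

Since $\chi(y_1)+\psi(a)=\chi(\vep(t+1))$,
\begin{equation}\label{dec}
T-\E\chi(\vep)=\big(\chi(\vep(t+1))-\E\chi(\vep)\big)+\sum_l\widehat\psi(l)\big(F_l(y_1,y_2,y_3)-\e^{\i la}\big).
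\end{equation}
Condition on $\g$, on $a$ and on the innovations up to time $t$. By \eqref{var}, \eqref{D} and \eqref{small}, the conditional second moment of \eqref{dec} is at most $C_\Lambda\jb{j}^\alpha$. Its conditional mean is the integral of $\sum_l\widehat\psi(l)B_l(a,y_1)$ over $\vep(t+1)$. The series are independent of $\g$. So, by \eqref{bias}, \eqref{D}, \eqref{small} and Minkowski's inequality, this conditional mean has $L^2(\P)$ norm at most $C\,{\rm err}(\g)/\Lambda$.

Let $S$ be the sum of $T-\E\chi(\vep)$ over the quiet blocks. Whether a block is quiet is known at its starting time. After the conditional means are subtracted, the terms of $S$ are therefore orthogonal. Hence
$$
\nrm{S}\le CMq\,\frac{{\rm err}(\g)}\Lambda+C_\Lambda\jb{j}^{\alpha/2}(Mq)^{1/2}.
$$
The proportions of quiet blocks in the $M$ series are independent, lie in $[0,1]$, and have mean at least $1/(2L)$ by \eqref{quiet}. By Hoeffding's inequality, there are fewer than $Mq/(4L)$ quiet blocks with probability at most $\e^{-M/(8L^2)}$. On that event the error of the new estimate is at most $C$, because ${\cal C}$ and ${\cal D}$ are bounded. On its complement the error is at most $4L\|S\|/(Mq)$, because projection onto a closed convex set containing $\E\chi(\vep)$ does not increase the distance to $\E\chi(\vep)$. Consequently,
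$$
{\rm err}(\g')\le\frac{C_4}\Lambda\,{\rm err}(\g)+C_\Lambda(Mn)^{-1/2}+C\e^{-cM},
$$
where $C_4$ does not depend on $\Lambda$. Choosing $\Lambda\ge4C_4$ proves \eqref{contr}.
\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{ber10} J. Beran, M. Sch\"utzner and S. Ghosh. From short to long memory: Aggregation and estimation. {\em Comput. Statist. Data Anal.} {\bf 54} (2010), 2432--2442.

\bibitem{bob21} S.G. Bobkov and M. Ledoux. A simple Fourier analytic proof of the AKT optimal matching theorem. {\em Ann. Appl. Probab.} {\bf 31} (2021), 2567--2584.

\bibitem{fan91} J. Fan. On the optimal rates of convergence for nonparametric deconvolution problems. {\em Ann. Statist.} {\bf 19} (1991), 1257--1272.

\bibitem{gill95} R.D. Gill and B.Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. {\em Bernoulli} {\bf 1} (1995), 59--79.

\bibitem{gran80} C.W.J. Granger. Long memory relationships and the aggregation of dynamic models. {\em J. Econometrics} {\bf 14} (1980), 227--238.

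\bibitem{hod10} S. Hoderlein, J. Klemel\"a and E. Mammen. Analyzing the random coefficient model nonparametrically. {\em Econometric Theory} {\bf 26} (2010), 804--837.

\bibitem{hol20} H. Holzmann and A. Meister. Rate-optimal nonparametric estimation for random coefficient regression models. {\em Bernoulli} {\bf 26} (2020), 2790--2814. {\tt arXiv:1902.05261}

\bibitem{kong17} W. Kong and G. Valiant. Spectrum estimation from samples. {\em Ann. Statist.} {\bf 45} (2017), 2218--2247.

\bibitem{lai83} T.L. Lai and D. Siegmund. Fixed accuracy estimation of an autoregressive parameter. {\em Ann. Statist.} {\bf 11} (1983), 478--485.

\bibitem{lei06} R. Leipus, G. Oppenheim, A. Philippe and M.-C. Viano. Orthogonal series density estimation in a disaggregation scheme. {\em J. Statist. Plann. Inference} {\bf 136} (2006), 2547--2571.

\bibitem{lei17} R. Leipus, A. Philippe, V. Pilipauskait\.e and D. Surgailis. Nonparametric estimation of the distribution of the autoregressive coefficient from panel random-coefficient AR(1) data. {\em J. Multivariate Anal.} {\bf 153} (2017), 121--135.

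\bibitem{lei20} R. Leipus, A. Philippe, V. Pilipauskait\.e and D. Surgailis. Estimating long memory in panel random-coefficient AR(1) data. {\em J. Time Series Anal.} {\bf 41} (2020), 520--535. {\tt arXiv:1710.09735}

\bibitem{mcc96} P. McCullagh. M\"obius transformation and Cauchy parameter estimation. {\em Ann. Statist.} {\bf 24} (1996), 787--808.

\bibitem{okui19} R. Okui and T. Yanagi. Panel data analysis with heterogeneous dynamics. {\em J. Econometrics} {\bf 212} (2019), 451--475.

\bibitem{pili20} V. Pilipauskait\.e, V. Skorniakov and D. Surgailis. Joint temporal and contemporaneous aggregation of random-coefficient AR(1) processes with infinite variance. {\em Adv. Appl. Probab.} {\bf 52} (2020), 237--265. {\tt arXiv:1901.05380}

\bibitem{pili14} V. Pilipauskait\.e and D. Surgailis. Joint temporal and contemporaneous aggregation of random-coefficient AR(1) processes. {\em Stochastic Process. Appl.} {\bf 124} (2014), 1011--1035.

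\bibitem{robi78} P.M. Robinson. Statistical inference for a random coefficient autoregressive model. {\em Scand. J. Statist.} {\bf 5} (1978), 163--168.

\bibitem{sch86} A. Schick. On asymptotically efficient estimation in semiparametric models. {\em Ann. Statist.} {\bf 14} (1986), 1139--1151.

\bibitem{vin19} R.K. Vinayak, W. Kong, G. Valiant and S.M. Kakade. Maximum likelihood estimation for learning populations of parameters. {\em Proc. Mach. Learn. Res.} {\bf 97} (2019), 6448--6457.

\end{thebibliography}
\end{document}
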